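\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\newcommand{\step}[2]{\smallskip\noindent\textit{#1 Step:} \underline{#2}\par}

\numberwithin{equation}{section}

\begin{document}

\title{Rotational symmetry of Willmore minimising annuli\\ with natural or clamped boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

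\begin{abstract}
We minimise the Willmore energy among all immersed annuli in $\R^n$, $n\geq3$, spanning two coaxial circles. Under natural boundary conditions, for all radii and distances, the minimum is attained and every minimiser is a surface of revolution. The same is true for equal circles clamped to a cylinder. In both cases the minimum is also a sharp lower bound for annuli whose boundary curves are arbitrary curves in the two discs. The proof rests on a symmetrisation that turns an annulus into an open elastic curve in the hyperbolic plane.
\end{abstract}

\section{Introduction}

The subject of this paper is the minimisation of the Willmore energy
\begin{equation*}
W(f)=\int|\vec H|^2\,dA
\end{equation*}
among immersed annuli in $\R^n$ ($n\geq3$) with prescribed boundary. Here $\vec H$ is half the trace of the second fundamental form. This energy is the basic term in Helfrich's model of membranes \cite{Helfrich}, and boundary value problems for it were proposed by Nitsche \cite{Nitsche}.

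For surfaces of revolution the problem is one about elastic curves. Regard the profile as a curve in the hyperbolic half-plane, with arc-length $y\in[0,\ell]$, curvature $k$, and angle $\vartheta$ to the axis. Then (cf.\ \cite{LS})
\begin{equation}\label{rev}
\frac{1}{2\pi}W=\frac14\int_0^\ell k^2\,dy-[\sin\vartheta]_0^\ell .
\end{equation}
This is an elastic energy plus a boundary term linear in the unit tangent. It is the hyperbolic counterpart of the functional whose flow with natural boundary conditions was studied by Dall'Acqua and Pozzi \cite{DP}.

The reduction \eqref{rev} underlies a detailed existence theory. Bergner, Dall'Acqua and Fr\"ohlich treated natural boundary conditions in \cite{BDF1}, and in \cite{BDF2} they minimised $W$ among graphs of revolution spanning any two coaxial circles. Dall'Acqua, Deckelnick and Grunau \cite{DDG} solved the problem in which two equal circles are clamped to a cylinder. Other clamped data are considered in \cite{DFGS} and \cite{EG}, and the evenness of the profile in \cite{EK} and \cite{Mandel}. In all these papers rotational symmetry is imposed on the competitors. Without symmetry there are the existence theorems of Sch\"atzle \cite{Schaetzle} and of Novaga and Pozzetta \cite{NP}, which do not identify the minimisers.

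One is thus led to ask whether the elastic curves solve the two-dimensional problem. For closed surfaces the analogous question is the Willmore conjecture. Tori of revolution were settled by Langer and Singer \cite{LS}, all tori in $\R^3$ thirty years later by Marques and Neves \cite{MN}, and tori in $\R^n$ very recently by Ni and Wang \cite{NW}. For the boundary value problems of \cite{BDF2} and \cite{DDG} the answer was, to our knowledge, known only when the circles bound a catenoid. We answer the question for both problems, without any restriction on the size of the data.

Write $\R^n=\R\times\R^{n-1}$, with first coordinate $z$. Fix $h,R_0,R_1>0$, put $z_0=0$, $z_1=h$, and let
\begin{equation*}
\D_i=\{(z_i,X):|X|\leq R_i\},\qquad
\Gamma_i=\{(z_i,R_i\cos x,R_i\sin x,0,\dots,0):x\in\R\}.
\end{equation*}
An \emph{annulus} is a smooth immersion $f:\Sp^1\times[0,1]\to\R^n$. It \emph{joins the discs} if $f(\Sp^1\times\{i\})\subset\D_i$ for $i=0,1$. It \emph{spans the circles} if it maps $\Sp^1\times\{i\}$ diffeomorphically onto $\Gamma_i$. It is \emph{clamped} if its conormal is parallel to the $z$-axis along the boundary. A \emph{graph of revolution} is a surface $(z,r(z)\cos x,r(z)\sin x,0,\dots,0)$ with $r:[0,h]\to(0,\infty)$ smooth.

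\begin{teo}[Natural boundary conditions]\label{thN}
For all $h,R_0,R_1>0$ there is a graph of revolution $f_*$ which spans the circles, solves the Willmore equation with $\vec H=0$ on the boundary, and satisfies
\begin{equation*}
W(f)\geq W(f_*)
\end{equation*}
for every $n\geq3$ and every annulus $f$ in $\R^n$ that joins the discs. If equality holds and $f$ spans the circles, then $f$ is an embedding onto a graph of revolution.
\end{teo}

\begin{teo}[Clamped boundary conditions]\label{thD}
For all $h>0$ and $R_0=R_1>0$ there is a clamped graph of revolution $f_*$ which spans the circles, solves the Willmore equation, and satisfies
\begin{equation*}
W(f)\geq W(f_*)
\end{equation*}
for every $n\geq3$ and every clamped annulus $f$ in $\R^n$ that joins the discs. If equality holds and $f$ spans the circles, then $f$ is an embedding onto a graph of revolution.
\end{teo}

In particular the minimisers among graphs of revolution, studied in \cite{BDF2} and in \cite{DDG,EK}, minimise among all annuli in every codimension. Notice that the lower bounds do not involve the length or the shape of the boundary curves. Theorem \ref{thN} thereby extends to positive energy the classical comparison of minimal annuli with catenoids (see \cite{OS}).

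Let us explain the method. Parametrise $f$ conformally on $\Sp^1\times[0,\ell]$ with coordinates $(x,y)$. We would like to replace each closed curve $f(\cdot,y)$ by a round circle with the same mean and variance. Wirtinger's inequality in $x$ and the Cauchy--Schwarz inequality in $y$ then control the area. This device appears in \cite{NW}, for a torus in one fixed balanced M\"obius position. The use of conformality and balancing goes back to \cite{LY} and \cite{MR}. A fixed position, however, loses the part of $W$ that is not area.

Here we let the M\"obius position depend on $y$, so that it becomes a path $P(y)$ in hyperbolic space $\Hy^{n+1}$. The circles then form a curve in $\Hy^{n+1}$ which depends on $P$. The key observation is that the errors caused by moving $P$ have a sign (Lemma \ref{lemgauge}). We choose $P$ by a degree argument so that it is almost optimal for the curve it produces. In this way $W$ controls a \emph{relaxed} elastic energy of that curve.

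The relaxed energy grows only linearly in the curvature and allows speeds different from one, so a priori its infimum could be too small. A maximum principle for the dual variable shows that this is not so (Lemma \ref{lemmult}).

Section \ref{S2} contains the notation and the geometrical lemmas, and Section~\ref{S3} the symmetrisation. The relaxed problem is analysed in Section \ref{S4}, and the theorems are proved in Section \ref{S5}. Two technical proofs are postponed to the Appendix. Our argument needs the curves $f(\cdot,y)$ to be connected, and it says nothing about competitors of higher genus. Clamping angles other than the one above are not treated either.

\section{Preliminaries and geometrical Lemmas}\label{S2}

\subsection{Preliminaries and Notation}

Let $\Hy^{N+1}=\{(\hat Z,r):\hat Z\in\R^N,\ r>0\}$ carry the metric $r^{-2}(d\hat Z^2+dr^2)$. We need $N=n$ and $N=1$. Tangent vectors are written as $U=(\hat U,U_v)\in\R^N\times\R$ in the orthonormal frame $r\partial_1,\dots,r\partial_N,r\partial_r$, and $e=(0,1)$. Thus a curve has velocity $U=(\hat Z'/r,r'/r)$. For a vector field $\mu$ along it, $\mu'$ denotes the derivative of the components, and the covariant derivative satisfies
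\begin{equation}\label{conn}
\la\nabla\mu,U\ra=\la\mu',U\ra-\la\mu\wedge U,e\wedge U\ra .
\end{equation}
Throughout, $w=1-|\mu|^2$ and $a_\pm=\max\{\pm a,0\}$. For $\eta\geq0$ set
\begin{align*}
G(U,\mu)&=\tfrac12(1-|U|^2)_+\,w-\la\mu\wedge U,(\mu+e)\wedge U\ra,\\
L_\eta(U,A)&=\max_{|\mu|\leq1}\big(G(U,\mu)+\eta w-\la\mu,A\ra\big),\qquad L=L_0 .
\end{align*}
The function $G$ is concave in $\mu$, and $G(U,0)\geq0$. Testing with $\mu=-ce$ and with $\mu=-A/|A|$ gives
\begin{equation}\label{coer}
L(U,A)\geq c(1-c)|\hat U|^2+cA_v\quad(|c|\leq1),\qquad L(U,A)\geq|A|-2|U|^2 .
\end{equation}
Moreover
\begin{equation}\label{lip}
|L_\eta(U,A)-L_\eta(V,A_1)|\leq C(1+|U|+|V|)|U-V|+|A-A_1| .
\end{equation}

For $N=1$ we write points as $(z,r)$ and vectors as $U=(U_1,U_2)$. Let $JU=(-U_2,U_1)$ and $\nu=\mu\wedge U=\la J\mu,U\ra$. Then
\begin{equation*}
G(U,\mu)=\tfrac12(1-|U|^2)_+\,w-\nu^2+U_1\nu .
\end{equation*}
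A curve of unit speed, $U=(\cos\vartheta,\sin\vartheta)$, has curvature $k=\vartheta'+\cos\vartheta$, and $G-\la\mu,U'\ra=k\nu-\nu^2$. Hence
\begin{equation}\label{Lk}
L(U,U')\leq k^2/4,\quad\text{with equality if }|k|\leq2 .
\end{equation}
The mean curvature $H$ and the energy of its surface of revolution satisfy
\begin{equation}\label{Hk}
rH=\tfrac12(\cos\vartheta-\vartheta'),\qquad \tfrac14k^2=(rH)^2+(\sin\vartheta)',\qquad W=2\pi\int(rH)^2dy .
\end{equation}

Let $\cC_\ell$ be the set of curves $(z,r):[0,\ell]\to\Hy^2$ with velocity $U\in W^{1,4/3}$ and
\begin{equation}\label{constr}
z(0)=0,\qquad z(\ell)\geq h,\qquad r(0)\leq R_0,\qquad r(\ell)\leq R_1 .
\end{equation}
Let $\cU$ consist of the curves in $\bigcup_\ell\cC_\ell$ with $|U|=1$ and $U\in H^1$. The velocity determines the curve up to a dilation. Given a compact interval $I\subset[0,1]$, put $\Phi(\tau)=\max_{c\in I}c\tau$. For a continuous function $\eta(y)\geq0$ define
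\begin{align*}
\cR_\eta(U)&=\int_0^\ell L_\eta(U,U')\,dy+\Phi(U_2(0))+\Phi(-U_2(\ell))&&\text{on }\cC_\ell,\\
\cE(U)&=\frac14\int_0^\ell k^2\,dy+\Phi(U_2(0))+\Phi(-U_2(\ell))&&\text{on }\cU .
\end{align*}
We write $\cR=\cR_0$, $m_\ell=\inf_{\cC_\ell}\cR$ and $m=\inf_\cU\cE$. By \eqref{coer} and \eqref{Lk}, $\cR\geq0$ and $\cR\leq\cE$. Replacing $U_1$ by $|U_1|$ preserves \eqref{constr} and both energies.

The \emph{natural case} is $I=\{1\}$. The \emph{clamped case} is $I=[0,1]$ with $R_0=R_1$. By \eqref{Hk}, $2\pi\cE=W$ for every profile in the natural case, and for every clamped profile in the clamped case.

Integrating by parts, and approximating a measurable pointwise maximiser by smooth functions with prescribed end values, we get
\begin{equation}\label{dual}
\cR_\eta(U)=\sup_\mu\int_0^\ell\big(G(U,\mu)+\eta w+\la\mu',U\ra\big)\,dy .
\end{equation}
The supremum is over $\mu\in H^1$ with $|\mu|\leq1$, $\mu(0)=-c_0e$, $\mu(\ell)=-c_1e$ and $c_0,c_1\in I$. In particular $\cR$ is lower semicontinuous under $L^2$-convergence.

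\subsection{Geometrical Lemmas}

For $Z,P\in\Hy^{n+1}$ let
\begin{equation*}
\rho=\cosh\dist(Z,P),\qquad b=\log\rho,\qquad \varphi=-\grad_Pb\in T_P\Hy^{n+1}.
\end{equation*}
In the hyperboloid model $\rho=-\la Z,P\ra$ and $\varphi=Z/\rho-P$. The Hessian of $b$ in either variable is $\Id-db\otimes db$. For fixed $P$, the map $Z\mapsto(\varphi,1/\rho)$ is a conformal diffeomorphism onto a unit hemisphere, and it multiplies lengths by $1/\rho$.

Let $f:\Sp^1\times[0,\ell]\to\R^n$ be smooth, where $\Sp^1=\R/2\pi\mathbb Z$. A bar denotes the average in $x$. We fix $s\in(0,1]$, which will tend to zero, and evaluate $\rho,b,\varphi$ at $Z=(f(x,y),s)$. For $P=(p,t)$ put
\begin{equation*}
D=t^2+s^2+|f-p|^2,\qquad \Omega=2t/D,\qquad\text{so that}\quad 1/\rho=s\Omega .
\end{equation*}
We use the following functions of $(y,P)$:
\begin{equation*}
B=\ov b,\qquad v=\ov{\partial_y\varphi},\qquad S=\Id-\ov{\varphi\otimes\varphi},\qquad T=\la S^{-1}v,v\ra,\qquad E=\ov{\Omega^2|f_y|^2}.
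\end{equation*}
Partial derivatives in $y$ are always taken at fixed $P$.

The \emph{centre} $\zeta=(\hat\zeta,r)=\zeta(y,P)$ is defined by $\varphi(\zeta,P)=\ov\varphi$, and we set $\mu(y,P)=\grad_Zb(\zeta,P)$. Then $|\mu|=|\ov\varphi|<1$, and $P$ is a smooth function of $(\zeta,\mu)$. In the hyperboloid model $\sqrt w\,\zeta=\ov{Z/\rho}$. Since $1/r$, $\hat Z/r$ and $(|\hat Z|^2+r^2)/r$ are linear functions in that model,
\begin{equation}\label{centre}
\hat\zeta=\frac{\ov{\Omega f}}{\ov\Omega},\qquad r^2=s^2+\frac{\ov{\Omega|f-\hat\zeta|^2}}{\ov\Omega},\qquad \sqrt w=r\,\ov\Omega .
\end{equation}

For $\xi\in T_P\Hy^{n+1}$ the function $\psi=\la\varphi,\xi\ra$ of $Z$ is linear on the hemisphere, so $\rho^2|\grad\psi|^2=|\xi|^2-\psi^2$. Taking $\xi=S^{-1}v$ and expanding the square, we find
\begin{equation}\label{ET}
E-T=\ov{|\rho^{-1}Z_y-\rho\grad\psi|^2}\geq0 .
\end{equation}

The first lemma describes what happens when $P$ moves.

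\begin{lemma}\label{lemgauge}
Let $f$ be any smooth map and $P(y)$ a $C^1$ path. Let $U$ be the velocity of $\zeta(y,P(y))$ and $\mu=\mu(y,P(y))$. Then
\begin{equation}\label{key}
G(U,\mu)+\la\mu',U\ra\leq\tfrac12\big(T+\max\{w,T\}\big)-B_{yy}+\frac{d}{dy}\big[B_y(y,P(y))\big].
\end{equation}
For $0<\delta<\frac12$ the affine map $P'\mapsto U-\delta\mu'$ is invertible at every $(y,P)$.
\end{lemma}

\begin{proof}
Let $\tilde v=d_Z\varphi(U)$ at $(\zeta,P)$, and let
\begin{equation*}
\tilde S=\Id-\ov\varphi\otimes\ov\varphi,\qquad Q=\ov{(\varphi-\ov\varphi)\otimes(\varphi-\ov\varphi)}\geq0,
\end{equation*}
so that $\tilde S=S+Q$. Covariant differentiation of $\varphi(\zeta,P)=\ov\varphi$ gives $\tilde v-\tilde SP'=v-SP'$, that is, $\tilde v=v+QP'$. Computing on the hemisphere,
\begin{equation*}
\tilde T:=w|U|^2=|\tilde v|^2+w^{-1}\la\ov\varphi,\tilde v\ra^2=\la\tilde S^{-1}\tilde v,\tilde v\ra .
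\end{equation*}
Therefore
\begin{equation}\label{Tt}
\tilde T=\max_\xi\big(2\la v,\xi\ra-\la S\xi,\xi\ra+2\la QP',\xi\ra-\la Q\xi,\xi\ra\big)\leq T+\la QP',P'\ra .
\end{equation}
The formula for the Hessian of $b$ yields
\begin{align}
\la\nabla\mu,U\ra&=|U|^2-\la\mu,U\ra^2-\la\tilde v,P'\ra\notag\\
&=\tilde T+|\mu\wedge U|^2-\la v,P'\ra-\la QP',P'\ra .\label{nmu}
\end{align}
By \eqref{conn} it follows that
\begin{equation*}
G(U,\mu)+\la\mu',U\ra=\tfrac12\big(\tilde T+\max\{w,\tilde T\}\big)-\la QP',P'\ra-\la v,P'\ra .
\end{equation*}
Now \eqref{key} follows from \eqref{Tt} and $\frac{d}{dy}B_y=B_{yy}-\la v,P'\ra$.

The linear part of the affine map is obtained by freezing $y$, so that $v=0$ and $T=0$. Then \eqref{conn}, \eqref{Tt} and \eqref{nmu} give $\la\mu',U\ra\leq2|U|^2$. If $U=\delta\mu'$, we obtain $U=\mu'=0$, and hence $P'=0$.
\end{proof}

For the rest of this section $f$ is a conformal immersion, $|f_x|=|f_y|=e^u$, and constants depend on $f$ but not on $y,P,s$. We measure the lack of symmetry by the continuous function
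\begin{equation*}
d(y)=\min\Big\{\ov{|(\alpha f+\beta)\wedge f_y|^2}:\ \alpha\in\R,\ \beta\in\R^n,\ \alpha^2+|\beta|^2=1\Big\}.
\end{equation*}

\begin{lemma}\label{lemconf}
For all $(y,P)$ we have
\begin{equation}\label{mono}
E-B_{yy}\leq\ov{|\vec H|^2e^{2u}},\qquad w\leq E+Cs .
\end{equation}
For every $r_*>0$ there is $c_*>0$ such that
\begin{equation}\label{defect}
E-T\geq c_*\,d(y)\,w\qquad\text{whenever }r(y,P)\geq r_*\geq2s .
\end{equation}
\end{lemma}

\begin{proof}
As in Simon's monotonicity formula \cite{Simon}, the induced Laplacian $\Delta_f$ satisfies
\begin{equation*}
|\vec H|^2+\Delta_f\log D=\Big|\vec H+\frac{2(f-p)^\perp}{D}\Big|^2+\frac{4(t^2+s^2)}{D^2}\geq\Omega^2 .
\end{equation*}
Multiplying by $e^{2u}$ and averaging gives the first inequality in \eqref{mono}.

We have $|\varphi_x|\leq\Omega e^u$ and $|\varphi|^2=1-\rho^{-2}$. So Wirtinger's inequality gives $w\leq E+\ov{\rho^{-2}}$. Here $\rho^{-2}\leq s^2/(s^2+|f-p|^2)$, whose average is at most $Cs$ because the curves $f(\cdot,y)$ are uniformly immersed.

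Now let $r\geq r_*\geq2s$. By \eqref{centre}, $r^2\leq s^2+1/\ov{D^{-1}}$, so $\ov{D^{-1}}\leq C$. Since $f(\cdot,y)$ is Lipschitz, this forces $D\geq1/C$ along it. Hence $|\nabla D|/D\leq C$ there, where $\nabla$ is the gradient in $\R^n$. Thus $\Omega$ is comparable to $\ov\Omega$, and $w\leq C\ov\Omega^2$ by \eqref{centre}.

At height $s$ the function $\psi$ in \eqref{ET} equals $\psi_0/D$, where $\psi_0$ is a linear combination of $1$, the coordinates and the squared norm. Put $F=f_y-\Omega^{-2}\nabla\psi(f)$, and let $\|F\|$ be its $L^2$-norm in $x$. By \eqref{ET}, $w\|F\|^2\leq C(E-T)$. As $\la f_x,f_y\ra=0$, we have $\partial_x\psi=-\Omega^2\la F,f_x\ra$, so $|\psi-\ov\psi|\leq C\Omega^2\|F\|$. Write
\begin{equation*}
\nabla\psi=D^{-1}(\nabla\psi_0-\ov\psi\,\nabla D)-(\psi-\ov\psi)D^{-1}\nabla D .
\end{equation*}
The first bracket has the form $\alpha f+\beta$ with constant $\alpha,\beta$. So $f_y$ differs from a pointwise multiple of $\alpha f+\beta$ by at most $|F|+C\|F\|$. This gives $d(y)\leq C\|F\|^2$, also when $(\alpha,\beta)=0$, and \eqref{defect} follows.
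\end{proof}

\subsubsection{Boundary term}

\begin{lemma}\label{lembd}
Let $f$ join the discs. There is $M\geq0$, independent of $s$, such that for $y\in\{0,\ell\}$
\begin{equation*}
|B_y(y,P)|\leq M(1+\mu_v)\qquad\text{whenever }\hat\mu(y,P)=0 .
\end{equation*}
If $f$ is clamped we may, and do, take $M=0$.
\end{lemma}

\begin{proof}
We have $B_y=2\,\ov{\la f-p,f_y\ra/D}$. If $\hat\mu=0$, then $p=\hat\zeta$ lies in the same disc as the boundary curve. For clamped $f$ this gives $B_y=0$. In general $\mu_v=\ov\varphi_v=1-2t^2\,\ov{D^{-1}}$. Since the boundary curve is not a point,
\begin{equation*}
1+\mu_v\geq2\,\ov{|f-p|^2/D}\geq\frac{1}{C(1+t^2)} .
\end{equation*}
Clearly $|B_y|\leq Ct^{-2}$, so it remains to show $|B_y|\leq C$. Cover the curve by finitely many short closed arcs. On such an arc let $f(x_0,y)$ be a point nearest to $p$, at distance $d_0$. Then $D\geq(d_0^2+|x-x_0|^2)/C$. Since $f_y\perp f_x$, also $|\la f-p,f_y\ra|\leq C(d_0+|x-x_0|^2)$. The quotient has bounded integral.
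\end{proof}

\section{A symmetrisation Lemma}\label{S3}

Every annulus has a conformal parametrisation on some $\Sp^1\times[0,\ell]$ which is smooth up to the boundary. We use it from now on.

\begin{lemma}\label{lemsym}
Let $f$ be an annulus joining the discs. Let $I=\{1\}$, or let $f$ be clamped and $I=[0,1]$. Then there are $\eta_0>0$ and curves in $\cC_\ell$ whose velocities $U^j$ are bounded in $W^{1,1}$, such that with $\eta=\eta_0d$
\begin{equation*}
\limsup_{j\to\infty}\cR_\eta(U^j)\leq\frac{W(f)}{2\pi}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $0<\delta\leq\frac18$ and let $\eta:[0,\ell]\to[0,1]$ be continuous. With $U,\mu$ as in Lemma \ref{lemgauge}, we look for a path $P$ and a function $V:[0,\ell]\to\R^{n+1}$ solving
\begin{equation}\label{bvp}
\left\{\begin{array}{l}
U-\delta\mu'=V,\\[2pt]
V'=\partial_\mu\big(G(U,\mu)+\eta w-\delta w^{-2}\big),\\[2pt]
\hat\mu(0)=\hat\mu(\ell)=0,\qquad V_v(0)=-M,\qquad V_v(\ell)=M .
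\end{array}\right.
\end{equation}
By Lemma \ref{lemgauge} this is a first order system for $(P,V)$ with continuous right-hand side.

\step{First}{A priori estimates.}

In this step $f$ may be any smooth map. By the second equation, $\mu(y)$ maximises the concave function $G+\eta w-\delta w^{-2}-\la\,\cdot\,,V'\ra$ on the open unit ball. Compare it with $(1-\delta^{1/3})\tilde\mu$, where $|\tilde\mu|\leq1$. By concavity and $G(U,0)\geq0$,
\begin{equation*}
(1-\delta^{1/3})L_\eta(U,V')+\delta w^{-2}\leq G(U,\mu)+\eta w-\la\mu,V'\ra+\delta^{1/3}.
\end{equation*}
We integrate by parts and use the first equation and \eqref{key}. This gives
\begin{equation}\label{apriori}
(1-\delta^{1/3})\int_0^\ell L_\eta(U,V')\,dy+\delta\int_0^\ell\big(|\mu'|^2+w^{-2}\big)dy\leq\Theta+\delta^{1/3}\ell,
\end{equation}
where
\begin{equation*}
\Theta=\int_0^\ell\Big(\tfrac12\big(T+\max\{w,T\}\big)+\eta w-B_{yy}\Big)dy+[B_y]_0^\ell-M\big(\mu_v(0)+\mu_v(\ell)\big).
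\end{equation*}
Next we use \eqref{coer}. The choice $c=\frac12$ bounds $\|\hat U\|_{L^2}$. Then $c=\pm1$ bounds $\|V_v'\|_{L^1}$, and hence $\|V_v\|_{L^\infty}$. Since $U-V=\delta\mu'$, the last inequality in \eqref{coer} now gives
\begin{equation}\label{bounds}
\|U\|_{L^2}+\|V\|_{W^{1,1}}\leq C,\qquad\|U-V\|_{L^2}\leq C\sqrt\delta .
\end{equation}
Here $C$ depends only on $\ell$, $M$ and an upper bound for $\Theta$.

\step{Second}{Existence of a solution.}

Fix $s,\delta,M$ and replace $f$ by $\tau f$, $\tau\in[0,1]$. The gradient and Hessian of $b$ are bounded, so $E$, $T$, $B_y$ and $B_{yy}$ are bounded uniformly in $P$ and $\tau$. Thus $\Theta\leq C(s)$. By \eqref{apriori}, $w$ is bounded in $C^{0,1/2}$ and $w^{-2}$ is bounded in $L^1$, so $w$ is bounded away from zero. By \eqref{centre}, $\zeta$ stays in a compact set. Hence all solutions $(P,V)$ take values in one compact set.

For $\tau=0$ the centre is constant, $U=0$, and $P\mapsto\mu$ is a diffeomorphism onto the open ball. Problem \eqref{bvp} is then the Euler--Lagrange system of
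\begin{equation*}
\int_0^\ell\Big(\frac\delta2|\mu'|^2+\big(\tfrac12+\eta\big)|\mu|^2+\delta w^{-2}\Big)dy+M\big(\mu_v(0)+\mu_v(\ell)\big)
\end{equation*}
under $\hat\mu(0)=\hat\mu(\ell)=0$. This functional is coercive, it is finite only if $\min w>0$, and its second variation is positive definite. So there is exactly one solution, and it is nondegenerate. The Leray--Schauder degree of the integral form of \eqref{bvp} is therefore $\pm1$. By homotopy invariance there is a solution for $\tau=1$.

\step{Third}{The sharp bound.}

For this solution, \eqref{ET}, \eqref{mono} and Lemma \ref{lembd} give
\begin{equation}\label{Theta}
\Theta\leq\frac{W(f)}{2\pi}+2M+Cs+\int_0^\ell\Big(\eta w-\tfrac12(E-T)\Big)dy .
\end{equation}
The last integral is at most $\ell$, so \eqref{bounds} holds uniformly in $s,\delta,\eta$. By \eqref{centre},
\begin{equation}\label{ends}
r(0)^2\leq R_0^2+s^2,\quad r(\ell)^2\leq R_1^2+s^2,\quad\int_0^\ell r|\hat U|\,dy\geq|\hat\zeta(\ell)-\hat\zeta(0)|\geq h .
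\end{equation}
Since $(\log r)'=U_v$, \eqref{bounds} and \eqref{ends} imply $r\geq r_*>0$, with $r_*$ independent of $s,\delta,\eta$. Now choose $\eta=\eta_0d$ with $0<\eta_0\leq c_*/2$ and $\eta\leq1$. By \eqref{defect}, the integral in \eqref{Theta} is non-positive for $s\leq r_*/2$. Using \eqref{lip} we obtain
\begin{equation}\label{sharp}
\int_0^\ell L_\eta(V,V')\,dy-2M\leq\frac{W(f)}{2\pi}+o(1)\qquad\text{as }s,\delta\to0 .
\end{equation}

\step{Fourth}{Passage to the plane.}

Put $\check V=(|\hat V|,V_v)$. Testing with vectors $\mu$ whose horizontal part is parallel to $\hat V$ shows that $L_\eta(\check V,\check V')\leq L_\eta(V,V')$ almost everywhere. In both cases $\Phi(-M)=-M$, so $\cR_\eta(\check V)$ is at most the left-hand side of \eqref{sharp}. By \eqref{bounds} and \eqref{ends}, the curve with velocity $\check V$ starting at $(0,r(0))$ satisfies \eqref{constr} up to errors $o(1)$. We remove these by a dilation with factor $1-o(1)$ and by adding a constant $o(1)$ to $\check V_1$. By \eqref{lip} the energy changes by $o(1)$.
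\end{proof}

\section{The relaxed elastic energy}\label{S4}

In this section $N=1$. Since $L$ grows linearly in $A$, minimising sequences could develop corners. This can only happen where the dual variable $\mu$ touches the unit circle, which the next lemma excludes in the interior.

\begin{lemma}\label{lemmult}
Assume $m_\ell>0$, and let $U$ be the $L^2$-limit of the velocities of a minimising sequence for $\cR$ in $\cC_\ell$. Then $U\in C^1([0,\ell])$ is the velocity of a minimiser $(z,r)\in\cC_\ell$. There are $\mu\in H^1$, a measurable $\theta:[0,\ell]\to[0,\frac12]$, and constants $c_0,c_1\in I$ and $a,\lambda_0,\lambda_1\geq0$ with the following properties.
\begin{enumerate}
\item[(i)] With $\Pi=(ar-\nu,\ \lambda_0-az)$,
\begin{align}
\mu'&=\Pi+2\theta wU+(2\nu-U_1)J\mu,\label{E1}\\
U'&=-(1-|U|^2)_+\,\mu+(2\nu-U_1)JU,\label{E2}\\
\nu'&=\Pi\wedge U,\qquad\Pi'=-\nu JU-U_1J\Pi .\label{E3}
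\end{align}
\item[(ii)] $az(\ell)=\lambda_0+\lambda_1$ and $a(z(\ell)-h)=\lambda_0(R_0-r(0))=\lambda_1(R_1-r(\ell))=0$.
\item[(iii)] $\mu(0)=-c_0e$, $\mu(\ell)=-c_1e$, $\Phi(U_2(0))=c_0U_2(0)$, $\Phi(-U_2(\ell))=-c_1U_2(\ell)$, and
\begin{equation}\label{value}
\int_0^\ell\big(G(U,\mu)+\la\mu',U\ra\big)\,dy=m_\ell .
\end{equation}
\item[(iv)] $w>0$ in $(0,\ell)$.
\item[(v)] If $U_1\geq0$, then $|U|$ is a constant $\sigma\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{First}{Penalisation.}

For $\epsilon>0$ let
\begin{equation*}
L^\epsilon(V,A)=\max_{\mu\in\R^2}\Big(G(V,\mu)-\la\mu,A\ra-\frac{w_-^2}{4\epsilon}\Big).
\end{equation*}
Then $L^\epsilon\downarrow L$ as $\epsilon\downarrow0$. If $\mu$ is a maximiser with $|\mu|>1$, the radial derivative of $G-\la\,\cdot\,,A\ra$ at $\mu$ is $|\mu|w_-/\epsilon$. Comparing with $\mu/|\mu|$ and using concavity, we see that every maximiser satisfies
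\begin{equation}\label{gap}
L^\epsilon\geq L+\frac{w_-^2}{4\epsilon} .
\end{equation}
Let $\cR^\epsilon$ be defined like $\cR$, with $L^\epsilon$ in place of $L$. Minimise $\cR^\epsilon(V)+\frac12\|V-U\|_{L^2}^2$ in $\cC_\ell$. Appendix \ref{AppA} shows that there is a minimiser, with velocity $U^\epsilon$. It also provides multipliers $\mu^\epsilon,\theta^\epsilon,c_i^\epsilon,a^\epsilon,\lambda_i^\epsilon$ satisfying (ii) and the boundary relations in (iii). Here $\mu^\epsilon\in W^{1,1}$ is almost everywhere a maximiser for $L^\epsilon(U^\epsilon,(U^\epsilon)')$, $\theta^\epsilon=\frac12$ where $|U^\epsilon|<1$, and \eqref{E1} holds with the additional term $U-U^\epsilon$ on the right. Maximality of $\mu^\epsilon$ gives \eqref{E2} with the additional term $-\epsilon^{-1}w_-^\epsilon\mu^\epsilon$. Together these equations imply
\begin{equation}\label{nueps}
(\nu^\epsilon)'=(\Pi^\epsilon+U-U^\epsilon)\wedge U^\epsilon .
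\end{equation}

\step{Second}{The limit $\epsilon\to0$.}

Testing with the given sequence shows that the minimal values tend to $m_\ell$. Since $\cR^\epsilon\geq\cR\geq m_\ell$, we get $U^\epsilon\to U$ in $L^2$. By \eqref{gap}, $w_-^\epsilon\to0$ in $L^2$, so $\mu^\epsilon$ is bounded in $L^4$. By \eqref{constr}, a subsequence of the curves converges uniformly in $\Hy^2$.

In \eqref{E1} all terms on the right other than $(ar,\lambda_0-az)$ are bounded in $L^1$. Integrating the first component bounds $a^\epsilon$, and then (ii) bounds $\lambda_i^\epsilon$. Thus $\mu^\epsilon$ is bounded in $W^{1,1}$, and then in $H^1$ by \eqref{E1} again. Along a subsequence the constants converge, $\mu^\epsilon\to\mu$ uniformly and weakly in $H^1$, and $\theta^\epsilon\to\theta$ weakly$^*$. We have $|\mu|\leq1$, and $\theta=\frac12$ almost everywhere on $\{|U|<1\}$.

In the limit we obtain \eqref{E1}, (ii) and the end values of $\mu$. From \eqref{nueps} we get $\nu\in W^{1,1}$ and $\nu'=\Pi\wedge U$. Differentiating the definition of $\Pi$ gives the rest of \eqref{E3}. Finally,
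\begin{equation*}
\int_0^\ell\big(G(U^\epsilon,\mu^\epsilon)+\la(\mu^\epsilon)',U^\epsilon\ra\big)\,dy\geq\cR^\epsilon(U^\epsilon)\geq m_\ell .
\end{equation*}
This gives ``$\geq$'' in \eqref{value}. The reverse inequality follows from \eqref{dual}, applied to the given sequence.

\step{Third}{A maximum principle.}

Let $q=\la\Pi,\mu\ra$. From \eqref{E1} and \eqref{E3},
\begin{align*}
w'&=-2q-4\theta\la\mu,U\ra w,\\
q'&=\nu^2+|\Pi|^2+2\theta w\la\Pi,U\ra+2\nu\la\Pi,J\mu\ra\\
&=|\Pi+\theta wU+\nu J\mu|^2+(1-2\theta)w\nu^2-\theta^2w^2|U|^2\ \geq\ -|U|^2w .
\end{align*}
Suppose $w(y_0)=0$ with $0<y_0<\ell$. Since $w\geq0$, also $q(y_0)=0$. Apply Gronwall's Lemma to $w+q_-$ on the right of $y_0$ and to $w+q_+$ on the left. It gives $w\equiv0$, hence $q\equiv0$ and $\Pi=-\nu J\mu$. Then $\mu(0)=-e$ and $\mu'=(\nu-U_1)J\mu$, and the only solution is $\mu\equiv-e$. Now \eqref{value} gives $m_\ell=0$, a contradiction. This proves (iv).

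On compact subsets of $(0,\ell)$ the penalty is therefore inactive for small $\epsilon$, and \eqref{E2} passes to the limit. Its right-hand side is integrable on $(0,\ell)$, so $U$ is continuous on $[0,\ell]$, and then of class $C^1$. By lower semicontinuity $\cR(U)=m_\ell$. Thus $\mu$ attains the supremum in \eqref{dual}, which gives the rest of (iii).

\step{Fourth}{The speed.}

By \eqref{E2}, $(1-|U|^2)'=2\la\mu,U\ra(1-|U|^2)_+$. So either $|U|$ is a constant $\sigma\geq1$, or $|U|<1$ everywhere. In the second case $\theta=\frac12$, and the first component of \eqref{E1} becomes
\begin{equation*}
\mu_1'+\big((1+2\mu_2)U_2+\mu_1U_1\big)\mu_1=ar+(1+\mu_2)^2U_1 .
\end{equation*}
If $U_1\geq0$, the right-hand side is non-negative. As $\mu_1(0)=\mu_1(\ell)=0$, it vanishes identically. By (iv) this means $U_1\equiv0$, contradicting $z(\ell)\geq h$.
\end{proof}

\begin{lemma}\label{lemrelax}
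In the natural and in the clamped case, $m_\ell\geq m$ for all $\ell>0$.
\end{lemma}

\begin{proof}
First let $I$ be any interval containing some $c\in(0,1)$. Fix $\Lambda>0$ and take a minimising sequence for $\cR+\Lambda\ell$ in $\bigcup_\ell\cC_\ell$ with $U_1\geq0$. By \eqref{coer},
\begin{equation*}
\cR\geq(1-c)\int L(U,U')\,dy,\qquad\cR\geq c(1-c)\int U_1^2\,dy .
\end{equation*}
So $\ell$, $\int L$ and $\|U_1\|_{L^2}$ are bounded, and then so is $\|U_2'\|_{L^1}$.

Note that $h\leq\|r\|_{L^2}\|U_1\|_{L^2}$. If $|U_2|\geq N_0$ everywhere, then $\|r\|_{L^2}^2\leq\max_iR_i^2/(2N_0)$, which bounds $N_0$. Hence $U_2$ is uniformly bounded. Then $r$ is bounded and $\ell$ is bounded away from zero. By \eqref{coer}, $U$ is bounded in $W^{1,1}$.

Pass to a subsequence whose lengths converge to some $\ell$, and reparametrise linearly on $[0,\ell]$. By \eqref{lip} we obtain a minimising sequence in $\cC_\ell$, and $m_\ell+\Lambda\ell$ is the infimum of $\cR+\Lambda\ell$. A further subsequence converges in $L^2$ to some $U$, and $m_\ell\geq c(1-c)\int U_1^2>0$.

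By Lemma \ref{lemmult} the limit curve has constant speed $\sigma\geq1$. By \eqref{E2} its curvature is $k=2\nu/\sigma\in[-2,2]$. Its arc-length parametrisation lies in $\cU$ and has $\cE=\cR(U)/\sigma\leq m_\ell$. Thus $m\leq m_{\ell'}+\Lambda\ell'$ for every $\ell'$, and we let $\Lambda\to0$.

For $I=\{1\}$ apply this to $I=\{c\}$ and let $c\uparrow1$. The value $m$ changes by at most $2(1-c)$, and $\cR$ is continuous in $c$ on each fixed curve.
\end{proof}

\begin{lemma}\label{lemex}
In the natural and in the clamped case $m$ is attained in $\cU$.
\end{lemma}

\begin{proof}
See Appendix \ref{AppB}.
\end{proof}

In the clamped case, taking $c=\frac12$ in $\Phi$ gives $\cE\geq\frac14\int(\cos^2\vartheta+\vartheta'^2)$. Hence $m>0$ there.

\begin{lemma}\label{lemshape}
Consider the natural case with $m>0$, or the clamped case. Every minimiser of $\cE$ in $\cU$ with $\cos\vartheta\geq0$ is smooth and satisfies
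\begin{equation*}
\cos\vartheta>0,\qquad z(\ell)=h,\qquad r(0)=R_0,\qquad r(\ell)=R_1 .
\end{equation*}
At both ends, $H=0$ in the natural case and $\vartheta=0$ in the clamped case.
\end{lemma}

\begin{proof}
By Lemma \ref{lemrelax}, $\cR(U)=m_\ell=m$, so Lemma \ref{lemmult} applies. It suffices to treat the curve given by that lemma, since the conclusion leaves no other admissible dilation. From \eqref{E2} and (iii),
\begin{equation*}
\vartheta'=2\nu-\cos\vartheta,\qquad\nu(0)=c_0\cos\vartheta(0),\qquad\nu(\ell)=c_1\cos\vartheta(\ell).
\end{equation*}
Thus $k=2\nu$ and $rH=\cos\vartheta-\nu$. The curve is smooth by \eqref{E3}, and
\begin{equation}\label{mval}
m=\int_0^\ell\nu^2\,dy+c_0\sin\vartheta(0)-c_1\sin\vartheta(\ell).
\end{equation}
If $\nu\equiv0$, the curve is a non-vertical geodesic. Then $\cos\vartheta>0$, so $c_0=c_1=0$ and $m=0$. Hence $\nu\not\equiv0$.

By \eqref{E2} and \eqref{E3}, $\la\Pi,U\ra+\nu^2$ is constant and $\nu''=\nu+2\nu\la\Pi,U\ra$. On the other hand the length is free, so the curve solves the equation $2k''+k^3-2k=0$ of free elasticae in $\Hy^2$ \cite{LS}. That is, $\nu''=\nu-2\nu^3$. The constant is therefore zero, and $\Pi=-\nu^2U-\nu'JU$. In components,
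\begin{equation}\label{flux}
ar=\nu-\nu^2\cos\vartheta+\nu'\sin\vartheta,\qquad\lambda_0-az=-\nu^2\sin\vartheta-\nu'\cos\vartheta .
\end{equation}

\emph{Positivity of $\nu$, $\cos\vartheta$ and $a$.} The quantity $\nu'^2-\nu^2+\nu^4$ is constant, and $|\nu|\leq1$. If $\nu$ has a zero, this constant is positive, so $\nu'$ never vanishes. Since $\nu\geq0$ at both ends, $\nu>0$ in $(0,\ell)$.

At an interior zero of $\cos\vartheta$ we would have $\vartheta'=0$ and hence $\nu=0$, which is impossible. At a boundary zero we would have $\nu=\vartheta'=0$ and $\nu'\neq0$. By \eqref{flux}, $(\cos\vartheta)''=-2\nu'\sin\vartheta=-2ar$ is then negative, contradicting $\cos\vartheta\geq0$. So $\cos\vartheta>0$.

If $a=0$, then $\lambda_0=0$ and $\Pi=(-\nu,0)$. Now $\la\Pi,U\ra=-\nu^2$ gives $\nu\equiv\cos\vartheta$. Then $H\equiv0$ and $c_0=c_1=1$, so $m=0$ by \eqref{Hk} and \eqref{mval}. Hence $a>0$, and $z(\ell)=h$ by (ii).

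\emph{The natural case.} If $c_0=1$, then $H(0)=0$, and $\la\Pi,U\ra=-\nu^2$ reads
\begin{equation}\label{end}
ar\cos\vartheta+\lambda_0\sin\vartheta=0\quad\text{at }y=0 .
\end{equation}
So $\lambda_0>0$ and $r(0)=R_0$. The other end is treated in the same way.

\emph{The clamped case.} If $\sin\vartheta(0)>0$, then $c_0=1$ by (iii), contradicting \eqref{end}. If $\sin\vartheta(0)<0$, then $c_0=0$, so $\nu(0)=0$ and $\nu'(0)>0$. Then \eqref{flux} gives $\lambda_0<0$, which is false. Hence $\vartheta(0)=0$, and by reflection $\vartheta(\ell)=0$.

If $\lambda_0,\lambda_1>0$ we are done by (ii). Otherwise, by symmetry, let $\lambda_0=0$. Then $\lambda_1=ah>0$ and $r(\ell)=R_1=R_0$. It suffices to show that $r$ is non-increasing. Let $(y_1,y_2)$ be a component of $\{\vartheta>0\}$. Then $\vartheta'(y_1)\geq0\geq\vartheta'(y_2)$, that is, $\nu(y_1)\geq\frac12\geq\nu(y_2)$. At both points \eqref{flux} gives $\nu H=a$, so $H(y_1)\leq H(y_2)$. But on $(y_1,y_2)$
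\begin{equation*}
r^2H'=-(r\nu)'=-a(rr'+zz')<0 .
\end{equation*}
This contradiction completes the proof.
\end{proof}

\section{Minimality and symmetry}\label{S5}

\begin{proof}[Proof of Theorems \ref{thN} and \ref{thD}]
We take $I=\{1\}$ for Theorem \ref{thN} and $I=[0,1]$ for Theorem \ref{thD}.

\step{First}{The case $m=0$.}

This occurs only in the natural case. By Lemma \ref{lemex} some arc of a catenary satisfies \eqref{constr}. For $\tau\geq1$, take the arc of the complete catenary that runs from radius $\tau R_0$ through the waist to radius $\tau R_1$, and dilate it by $1/\tau$. Its extent in $z$ is at least $h$ for $\tau=1$ and tends to zero as $\tau\to\infty$. So a catenoid $f_*$ spans the circles.

Any annulus spanning the circles with $W=0$ is minimal, and lies in $\R^3$ by the convex hull property. A connected immersed minimal surface spanning two coaxial circles in parallel planes is part of a catenoid, by a theorem of Schoen \cite{Schoen}. From now on let $m>0$.

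\step{Second}{The inequality.}

Lemmas \ref{lemex} and \ref{lemshape} provide a graph of revolution $f_*$ spanning the circles, with the stated boundary conditions and $W(f_*)=2\pi m$. For every competitor $f$, Lemmas \ref{lemsym} and \ref{lemrelax} give
\begin{equation}\label{chain}
\frac{W(f)}{2\pi}\geq\limsup_j\cR_\eta(U^j)\geq\limsup_j\cR(U^j)\geq m_\ell\geq m .
\end{equation}
In particular $f_*$ is a minimiser, so it solves the Willmore equation.

\step{Third}{Equality forces $d\equiv0$.}

Let $W(f)=2\pi m$. By \eqref{chain}, $m_\ell=m$ and $U^j$ is a minimising sequence in $\cC_\ell$. It is bounded in $W^{1,1}$, so a subsequence converges in $L^2$. Let $\mu$ be given by Lemma \ref{lemmult}, and use it in \eqref{dual}. By \eqref{value},
\begin{equation*}
m\geq\lim_j\int_0^\ell\big(G(U^j,\mu)+\eta w+\la\mu',U^j\ra\big)\,dy=m+\eta_0\int_0^\ell d\,w\,dy .
\end{equation*}
Since $w>0$ in $(0,\ell)$, we conclude that $d\equiv0$.

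\step{Fourth}{Rotational symmetry.}

Assume in addition that $f$ spans the circles. For each $y$ there is $(\alpha,\beta)\neq0$ such that $\alpha f+\beta$ is parallel to $f_y$ for all $x$. As $f_y\perp f_x$, its length does not depend on $x$. It is not zero because $f_x\neq0$. After normalising,
\begin{equation*}
e^{-u}f_y=\alpha(y)f+\beta(y).
\end{equation*}
Differentiate in $x$ and take the product with $f_x$. This gives $u_y=\alpha e^u$, and hence
\begin{equation*}
\partial_y(e^{-u})=-\alpha(y),\qquad\partial_y(e^{-u}f)=\beta(y).
\end{equation*}
The $z$-component of $e^{-u}f$ vanishes at $y=0$, so it is independent of $x$. At $y=\ell$ it equals $he^{-u}$. Thus $u(\cdot,\ell)$ is constant, and then $u=u(y)$ by the first equation.

Put $r=e^u$. The circle $\Gamma_0$ is traversed once at constant speed. After a shift or reflection of $x$, we therefore have $f(x,0)=r(0)\,\omega(x)$ with $\omega(x)=(0,\cos x,\sin x,0,\dots,0)$. The second equation now gives
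\begin{equation*}
f(x,y)=r(y)\,\omega(x)+g(y),\qquad g(0)=0 .
\end{equation*}
By conformality, $g$ is orthogonal to the plane of $\omega$ and $r'^2+|g'|^2=r^2$. Moreover $g(\ell)=(h,0,\dots,0)$, and
\begin{equation*}
\frac{W(f)}{2\pi}=\int_0^\ell\frac{(r''-r)^2+|g''|^2}{4r^2}\,dy .
\end{equation*}
Replacing $g$ by $z(y)=\int_0^y|g'|$ does not increase this integral. So $(z,r)\in\cU$ minimises $\cE$. By Lemma \ref{lemshape}, $|g'|>0$ and $\int_0^\ell|g'|=h=|g(\ell)-g(0)|$. Hence $g$ runs along the $z$-axis with positive speed, and $f$ is an embedding onto a graph of revolution.
\end{proof}

\appendix

\section{First variation of the penalised energy}\label{AppA}

We prove the assertions used in the first step of Lemma \ref{lemmult}. Here $\epsilon$ is fixed.

Along a minimising sequence $V$ is bounded in $L^2$. Testing with $|\mu|=2$ gives $L^\epsilon\geq2|A|-C(1+|V|^2)$, while the boundary terms are at least $-\|V'\|_{L^1}$. So $V$ is bounded in $W^{1,1}$, and $r(0)$ is bounded below by \eqref{constr}. For bounded $V$, the function $L^\epsilon$ is convex in $A$ and grows like $|A|^{4/3}$, and its maximisers satisfy $|\mu|^3\leq C(1+|A|)$. The direct method gives a minimiser, whose velocity we now call $V$. The functional is locally Lipschitz on $W^{1,4/3}$.

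For almost every $y$ let $\Sigma(y)$ be the set of pairs $(Y,\mu)$ such that $\mu$ is a maximiser for $L^\epsilon(V,V')$ and
\begin{equation*}
Y=-2\theta wV+(V_1-2\nu)J\mu+(\nu,0),\qquad\nu=\mu\wedge V .
\end{equation*}
Here $\theta=\frac12$ if $|V|<1$, $\theta=0$ if $|V|>1$, and $\theta\in[0,\frac12]$ if $|V|=1$. Take maximisers at perturbed points and pass to the limit. This shows that the upper one-sided derivative of $L^\epsilon$ in a direction $(\phi,\phi')$ is at most $\max_{\Sigma(y)}(\la Y,\phi\ra-\la\mu,\phi'\ra)$.

The set $\Sigma(y)$ is compact, and it is convex. Indeed, by strict concavity the maximiser is unique if $|V|<1$, or if some maximiser has $|\mu|>1$. Otherwise the maximisers form a convex subset of the unit disc on which $\nu$ is constant. Then $Y$ is affine in $(\mu,\theta w)$, and these pairs form a convex set because $w$ is concave and non-negative.

The measurable selections of $\Sigma$ thus form a convex, weakly compact subset of $L^2\times L^4$. We add to them the numbers $c_0,c_1\in I$ that realise $\Phi(V_2(0))$ and $\Phi(-V_2(\ell))$.

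Under a variation $(\tau,\phi)$ of $(\log r(0),V)$, the quantities $\log r(0)$, $\log r(\ell)$ and $z(\ell)$ have the linearly independent differentials
\begin{equation*}
\tau,\qquad\tau+\int_0^\ell\phi_2\,dy,\qquad\tau z(\ell)+\int_0^\ell\big(r\phi_1+(z(\ell)-z)\phi_2\big)\,dy .
\end{equation*}
So every $(\tau,\phi)$ satisfying the linearised active constraints is tangent to an admissible variation. By Fatou's Lemma, for each such variation the expression
\begin{equation*}
\int_0^\ell\big(\la Y+V-U,\phi\ra-\la\mu,\phi'\ra\big)\,dy+c_0\phi_2(0)-c_1\phi_2(\ell)
\end{equation*}
is non-negative for some selection. By the minimax theorem \cite{Sion}, one selection works for all of them. By Farkas' Lemma the expression is then a combination of the three differentials with coefficients $-\lambda_0,-\lambda_1,a$. These numbers $\lambda_0,\lambda_1,a$ are non-negative and vanish for inactive constraints.

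Varying $\tau$ gives $az(\ell)=\lambda_0+\lambda_1$. Varying $\phi$ gives $\mu\in W^{1,1}$ and
\begin{equation*}
\mu'+Y+V-U=(ar,\ \lambda_0-az),\qquad\mu(0)=-c_0e,\qquad\mu(\ell)=-c_1e ,
\end{equation*}
as claimed.

\section{Proof of Lemma \ref{lemex}}\label{AppB}

We prevent thin necks by inserting catenaries, a device familiar from \cite{BDF2} and \cite{DFGS}. By \eqref{Hk},
\begin{equation}\label{EH}
\cE=\int_0^\ell(rH)^2dy+\Psi(\sin\vartheta(0))+\Psi(-\sin\vartheta(\ell)),
\end{equation}
where $\Psi=0$ in the natural case and $\Psi(\tau)=\tau_-$ in the clamped case. The geodesic from $(0,R_0)$ to $(h,R_1)$ has $\cE<2$. We may therefore restrict ourselves to curves with $\cos\vartheta\geq0$ and $\cE\leq2-\epsilon_0$, for a fixed $\epsilon_0>0$. By \eqref{Hk} such curves satisfy
\begin{equation}\label{twelve}
\int_0^\ell(\cos^2\vartheta+\vartheta'^2)\,dy\leq12,\qquad\sin\vartheta(y_1)-\sin\vartheta(y_2)\leq2-\epsilon_0\quad(y_1<y_2).
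\end{equation}

\emph{Upper bound for $r$.} Suppose $\max r=e^{N_0}\max_iR_i$ with $N_0>12$. Before the maximum, the set $\{\sin\vartheta>0\}$ has measure at least $N_0$. So it contains a point where $\cos^2\vartheta\leq12/N_0$. After the maximum there is such a point with $\sin\vartheta<0$. The second inequality in \eqref{twelve} now bounds $N_0$.

For every $\tau>0$, writing $r=r\cos^2\vartheta+r'\sin\vartheta$ and integrating by parts gives
\begin{align}
\int_{\{r<\tau\}}r\,dy&=\int_{\{r<\tau\}}r\cos^2\vartheta\,dy+\int_0^\ell(\tau-r)_+\,\vartheta'\cos\vartheta\,dy-[(\tau-r)_+\sin\vartheta]_0^\ell\notag\\
&\leq20\tau .\label{twenty}
\end{align}
In particular $\ell\leq20\max r/\min r$.

\emph{Lower bound for $r$.} Let $\chi(\tau)=\int_{\{r<\tau\}}z'\,dy$. By \eqref{twenty} and the Cauchy--Schwarz inequality, $\chi(\tau)^2\leq20\tau\int_{\{r<\tau\}}r\cos^2\vartheta\,dy$. Hence $\int_0^\infty\chi(\tau)^2\tau^{-3}d\tau\leq240$. So there is $\varrho$ with
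\begin{equation*}
\varrho_0\leq\varrho\leq\min\{h,R_0,R_1\},\qquad\chi(4\varrho)\leq\varrho/1000,
\end{equation*}
where $\varrho_0>0$ depends only on the data. In particular $\max r\geq4\varrho$.

Suppose that $\varrho\leq r\leq2\varrho$ and $\cos\vartheta\geq\frac12$ at some point. By \eqref{twelve}, $\cos\vartheta\geq\frac14$ on an adjacent interval of length $1/192$. This gives $\chi(4\varrho)>\varrho/1000$, which is false. Therefore the relatively open set $O=\{r\cos\vartheta<\varrho\}$ contains $\{r\leq2\varrho\}$.

Only finitely many components of $O$ meet $\{r<\varrho\}$. Let one of them have end points $y_1<y_2$. On $O\cap\{r\geq\varrho\}$ we have $r'\neq0$. So on this component $r$ first decreases to $\varrho$, then stays below $\varrho$, and then increases. The first or the last part may be missing at an end of the curve. At least one of $r(y_1),r(y_2)$ exceeds $2\varrho$.

Replace this piece by the catenary $r\cos\vartheta=\varrho$, running from radius $\max\{r(y_1),\varrho\}$ through its waist to radius $\max\{r(y_2),\varrho\}$, and translate the rest of the curve in $z$. The tangents match at interior end points. None of the three terms in \eqref{EH} increases. On $\{r\geq2\varrho\}$ the catenary has the larger value of $|dz/dr|$. On $\{r<2\varrho\}$ its extent in $z$ is at least $\varrho\operatorname{arcosh}2>\chi(4\varrho)$. Thus \eqref{constr} is preserved.

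We obtain a minimising sequence with $\varrho_0\leq r\leq C$. Its lengths are bounded above by \eqref{twenty}, and below because $h\leq\ell\max r$. Its angles $\vartheta$ are bounded in $H^1$. The direct method now gives a minimiser. \qed

\end{document}
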